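\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,bm,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\hb}{\widehat{\bm\beta}}
\newcommand{\tb}{\widetilde{\bm\beta}}
\newcommand{\btheta}{\bm\theta}
\newcommand{\bDelta}{\bm\Delta}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cR}{\mathcal{R}}
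\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{High Breakdown Estimators that Dominate Least Squares in Gaussian Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when an estimator can resist outliers without losing any efficiency in finite samples.
In a Gaussian linear model with a fixed design and $q$ regression parameters, this is possible if and only if $q\geq3$.
For such $q$ we construct an estimator that has the highest breakdown point available to equivariant estimators,
and whose risk is strictly smaller than that of least squares at every parameter value.
We also find the best protection against outliers that is compatible with exact minimaxity.
The maximal error must grow with the size of the parameter.
We obtain the exact exponent of this growth when the scale is unknown, and the exact constant when it is known.
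For multivariate location we give upper and lower bounds that match up to absolute constants.
They show that one estimator can dominate the sample mean everywhere,
and at the same time attain the minimax rate under contamination on a ball whose radius is exponential in the dimension.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Anscombe~\cite{anscombe1960} compared a rule for handling outliers with an insurance policy.
The premium is the increase in mean squared error when the data are normal,
and the protection is what one gains when some observations are wrong.
Much of the later work on robust regression can be read as an effort to lower the premium while keeping the protection.

The least median of squares and least trimmed squares estimators of Rousseeuw~\cite{rousseeuw1984}
withstand almost half of the data being outliers, but their premium is high.
Yohai~\cite{yohai1987} combined a robust initial estimator with an auxiliary scale and a second fit,
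which brings the asymptotic efficiency arbitrarily close to one.
Gervini and Yohai~\cite{gervini2002} reached asymptotic efficiency equal to one,
and Dalalyan and Minasyan~\cite{dalalyan2022} combined this property with a nearly optimal rate under contamination for a Gaussian mean.

The situation in finite samples is less favorable.
Stefanski~\cite{stefanski1991} showed that equivariant estimators with a high breakdown point have the exact fit property,
and that this can make them behave poorly.
Estimators aimed at a high finite sample efficiency have been proposed by Bondell and Stefanski~\cite{bondell2013}
and by Maronna and Yohai~\cite{maronna2015}.
In the simulations of~\cite{maronna2015} with 25 observations and five predictors, the efficiency is as low as 0.66
for the estimator of~\cite{gervini2002}, and 0.95 and 0.84 for these two proposals.
All these estimators still charge a premium.
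Shrinkage versions of M-estimators have been studied by Sen and Saleh~\cite{sen1987},
but there the comparison is asymptotic and is made with the M-estimator itself.
To our knowledge it has remained open whether the premium can be removed altogether,
and how much protection would be left.

We answer both questions.
With one or two regression parameters, an estimator that is nowhere worse than least squares is equal to least squares.
With three or more, the risk saved by the estimator of James and Stein~\cite{james1961} is enough to pay for a high breakdown point.
Zhou and Hwang~\cite{zhou2005} have traded part of this saving for sparsity.
The difficulty in trading it for robustness is that the saving vanishes for large parameters.
Outliers must then be declared less readily, but the size of the parameter has to be read from data that may themselves be corrupted.
We show that this can be done, and that no other minimax estimator does substantially better.

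Our results concern outliers in the responses, an error covariance that is known up to a scalar, and the quadratic loss determined by the design.
The estimators cannot be regression equivariant, and we make no claim that they can be computed quickly.

Section~\ref{sec:model} describes the model and our measures of efficiency and robustness,
and Section~\ref{sec:def} contains the construction.
The dichotomy between $q\leq2$ and $q\geq3$ is the subject of Section~\ref{sec:existence}.
The optimal protection is obtained in Section~\ref{sec:error} for a general design,
and in Section~\ref{sec:application} for multivariate location in arbitrary dimension.
The proofs follow the references.

\section{Linear models with outlying observations}
\label{sec:model}
Let $\by_1,\ldots,\by_n\in\R^k$ satisfy
\begin{equation}
\label{eq:model}
\by_i=\bX_i\bbeta+\sigma\bu_i,\qquad i=1,\ldots,n,
\end{equation}
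where the $k\times q$ matrices $\bX_i$ are given, $\bbeta\in\R^q$, $\sigma>0$,
and the $\bu_i$ are independent $N(\mathbf 0,\bV)$ vectors with $\bV$ known and non-singular.
We stack these objects into $\by$, $\bX$ and $\bu$, and suppose that $\bX$ has rank $q$.
After multiplying each observation by $\bV^{-1/2}$ and changing $\bbeta$ linearly, we may assume throughout that
\[
\bV=\bI_k\quad\text{and}\quad\bX^T\bX=\bI_q .
\]
Write $\bH=\bX\bX^T$.
The least squares estimator $\hb=\bX^T\by$ and the residual vector $\br=(\bI-\bH)\by$ are independent, and together they determine $\by$.
The vector $\br/\sigma$ is standard normal in the range $\cR$ of $\bI-\bH$, which has dimension $\nu=nk-q$.

An estimator is a Borel map $\bT:\R^{nk}\to\R^q$, and its risk is
\[
\mathrm{Risk}(\bT;\bbeta,\sigma)=\sigma^{-2}\,\E_{\bbeta,\sigma}\|\bT(\by)-\bbeta\|^2 .
\]
The risk of $\hb$ equals $q$, which is the minimax value.
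We call $\bT$ \emph{premium-free for unknown scale} if its risk is at most $q$ for all $\bbeta$ and $\sigma$,
and \emph{premium-free for known scale} if this holds for all $\bbeta$ at $\sigma=1$.
Thus, premium-free estimators are precisely the minimax estimators.

Let $\cU_m(\by)$ consist of all samples obtained by replacing at most $m$ of the vectors $\by_1,\ldots,\by_n$.
The breakdown point of Donoho and Huber~\cite{donoho1983} is
\[
\epsilon_n^*(\bT,\by)=\min\Big\{\frac mn:\ \sup_{\by'\in\cU_m(\by)}\|\bT(\by')\|=\infty\Big\},
\]
where the minimum of the empty set is taken to be one.
A more informative measure is the \emph{maximal error}
\begin{equation}
\label{eq:Bm}
B_m(\bT;\bbeta)=\Big\{\E_{\bbeta,1}\sup_{\by'\in\cU_m(\by)}\|\bT(\by')-\bbeta\|^2\Big\}^{1/2},
\end{equation}
with the expectation understood as an outer expectation.
Taking $\sigma=1$ in~\eqref{eq:Bm} only fixes the unit of measurement.

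The design enters through the leverage of groups of observations.
For $S\subset\{1,\ldots,n\}$, let $\bX_S$ be the stack of the $\bX_i$ with $i\in S$, and put
\[
\lambda_m=\max_{|S|=m}\|\bX_S\|_{\mathrm{op}}^2,
\qquad
\kappa_m=\Big(\frac{\lambda_m}{1-\lambda_m}\Big)^{1/2},
\qquad
d_m=k(n-m)-q .
\]
We have $\lambda_m<1$ exactly when every $n-m$ observations identify $\bbeta$.
We fix an integer $M$ with the following property.
\begin{itemize}
\item[(D)] $1\leq M<n/2$ and $\lambda_{2M}<1$.
\end{itemize}
Then $0<\kappa_m<\infty$ and $d_m\geq1$, for $1\leq m\leq M$.
If $M$ is the largest such integer, then $(M+1)/n$ is an upper bound for the breakdown point of regression equivariant estimators,
see Davies~\cite{davies1993} and Mizera and M\"uller~\cite{mizera1999} for $k=1$.
The argument is the same for all $k$.
Some $\bX\bb\neq\mathbf 0$ is supported on at most $2M+2$ observations,
so that for every $t$ the set $\cU_{M+1}(\by)$ contains two samples that differ by $t\bX\bb$.

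\begin{example}
\label{ex:regression}
Multiple linear regression is the case $k=1$.
If the rows of $\bX$ are in general position, one can take $M=\lfloor(n-q)/2\rfloor$, and $d_m=n-m-q$.
\end{example}

\begin{example}
\label{ex:location}
In the multivariate location model $\by_i=\btheta+\sigma\bu_i$, we have $q=k$, $\bX_i=n^{-1/2}\bI_q$ and $\bbeta=\sqrt n\,\btheta$.
Here $M=\lfloor(n-1)/2\rfloor$, $\kappa_m^2=m/(n-m)$ and $d_m=q(n-m-1)$.
\end{example}

\begin{example}
A balanced linear mixed effects model with known ratios of the variance components is of the form~\eqref{eq:model}.
An outlier is then a subject whose measurements may all be wrong.
\end{example}

\section{Definitions}
\label{sec:def}
As in Yohai~\cite{yohai1987}, the estimators are built in three stages from an initial estimator and an auxiliary scale.
\begin{itemize}
\item[STAGE 1:]
Take a robust initial estimator $\tb=\hb+\bDelta(\br)$, where $\bDelta$ is odd and $\E\|\bDelta(\br)\|^2<\infty$.
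\item[STAGE 2:]
Take an auxiliary squared scale $v=v(\br)\geq0$, where $v$ is even and $\E v^2<\infty$, and define
\[
\bg=\min\big\{1,\,v/\|\hb\|^2\big\}\,\hb ,
\]
with $\bg=\mathbf 0$ if $\hb=\mathbf 0$.
Note that $\|\bg\|\leq\sqrt v$ at every sample.
\item[STAGE 3:]
Take an alarm set $A\subset\R^q\times\cR$ that is invariant under $(\bb,\br)\mapsto(\bb,-\br)$, and put
\begin{equation}
\label{eq:T}
\bT=
\begin{cases}
\hb-\bg, & (\hb,\br)\notin A,\\
\tb-\bg, & (\hb,\br)\in A.
\end{cases}
\end{equation}
\end{itemize}
Without an alarm, $\bT$ is a positive part James--Stein estimator.
Maronna and Yohai~\cite{maronna2015} also return to least squares when it is compatible with a robust fit.
Their criterion depends on the residuals only, whereas ours also depends on $\hb$.
The next proposition says how often an alarm may be raised.

\begin{proposition}
\label{prop:risk}
Let $q\geq3$ and $\sigma=1$.
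Suppose that $\gamma=\E[2(q-2)v-v^2]>0$, and that
\begin{equation}
\label{eq:budget}
\E\big[\|\bDelta(\br)\|^2\,\mathbf 1_A(\bb,\br)\big]\leq\frac{\gamma}{2\|\bb\|^2},
\qquad\text{for all }\bb\neq\mathbf 0 .
\end{equation}
Then the estimator in~\eqref{eq:T} satisfies
\[
\mathrm{Risk}(\bT;\bbeta,1)\leq q-\frac{\gamma}{2(q+\|\bbeta\|^2)},
\qquad\text{for all }\bbeta\in\R^q .
\]
\end{proposition}

For a general design we use the trimmed scales
\[
s_m(\by)^2=\min_{|S|=m}\ \min_{\bb\in\R^q}\ \sum_{i\notin S}\|\by_i-\bX_i\bb\|^2,
\qquad m=1,\ldots,M,
\]
which are even functions of $\br$.
The initial estimator is the least trimmed squares estimator~\cite{rousseeuw1984}, that is, the vector $\bb$ that attains $s_M$.
Ties between sets $S$ are broken by a fixed ordering.

We define $\bT_1$ by~\eqref{eq:T} with this initial estimator, with
\[
v=c_1s_M^2,\qquad c_1=(q-2)\,\frac{\E_{\mathbf 0,1}s_M^2}{\E_{\mathbf 0,1}s_M^4},
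\]
so that $\gamma=c_1(q-2)\E_{\mathbf 0,1}s_M^2>0$, and with
\begin{equation}
\label{eq:A1}
A=\Big\{s_m^{d_m}\|\hb\|^2<a\|\br\|^{d_m+2}\ \text{ for some }1\leq m\leq M\Big\}.
\end{equation}
The constant $a$ is given by
\[
a=\frac{\gamma}{2C_0\kappa_M^2\nu(\nu+2)},
\qquad
C_0=\sum_{m=1}^M\binom nm\sup_{x>0}\frac{F_m(x)}{x^{d_m/2}},
\]
where $F_m$ is the distribution function of the Beta$(d_m/2,km/2)$ law.
Since $F_m(x)=O(x^{d_m/2})$ as $x\downarrow0$, the constant $C_0$ is finite.
The estimator $\bT_1$ is scale equivariant and does not use $\sigma$.

\section{Existence}
\label{sec:existence}
Whether robustness can be had without a premium depends only on the number of regression parameters.

\begin{theorem}
\label{th:existence}
Suppose that the design satisfies (D).
\begin{itemize}
\item[(i)]
Let $q\geq3$.
Then $\mathrm{Risk}(\bT_1;\bbeta,\sigma)<q$ for all $\bbeta$ and $\sigma$, and
\[
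\epsilon_n^*(\bT_1,\by)\geq\frac{M+1}{n},\qquad\text{for all }\by\in\R^{nk}.
\]
Moreover, if $\by_i=\bX_i\bbeta$ for at least $n-M$ indices, then $\bT_1(\by)=\bbeta$.
\item[(ii)]
Let $\bT$ be premium-free for known scale.
If $q\leq2$, or if $\bT$ is regression equivariant, then $\bT=\hb$ almost everywhere, and $\epsilon_n^*(\bT,\by)=1/n$ for almost all $\by$.
\end{itemize}
\end{theorem}

In Example~\ref{ex:regression}, the breakdown point of $\bT_1$ is at least $\lfloor(n-q+2)/2\rfloor/n$,
and in Example~\ref{ex:location} it is at least $\lfloor(n+1)/2\rfloor/n$.
In both cases its finite sample efficiency relative to least squares exceeds one, for every $n$ for which (D) holds.
The last statement of part~(i) is the exact fit property discussed by Stefanski~\cite{stefanski1991}.
Hence, this property does not by itself force a loss of efficiency.
Part~(ii) is a consequence of classical results, and explains why the equivariant proposals in~\cite{yohai1987,gervini2002,bondell2013,maronna2015}
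cannot be tuned to achieve part~(i).

\section{Global robustness: the maximal error}
\label{sec:error}
A high breakdown point guarantees that the error caused by outliers is finite, but says nothing about its size.
For a regression equivariant estimator, $B_m(\bT;\bbeta)$ does not depend on $\bbeta$.
For a premium-free estimator it is necessarily unbounded in $\bbeta$.
We now find the slowest possible growth.

\subsection{Unknown scale}

\begin{theorem}
\label{th:unknown}
Let $q\geq3$, suppose that (D) holds, and let $1\leq m\leq M$.
Put
\[
\alpha_m=\frac{2}{k(n-m)-q+2}.
\]
There exist positive constants $c$, $C$ and $R_0$, depending only on $\bX$ and $M$, such that the following holds.
\begin{itemize}
\item[(i)]
$B_m(\bT_1;\bbeta)\leq C(1+\|\bbeta\|^{\alpha_m})$, for all $\bbeta\in\R^q$.
\item[(ii)]
Every $\bT$ that is premium-free for unknown scale satisfies
\[
\sup_{\|\bbeta\|\leq R}B_m(\bT;\bbeta)\geq cR^{\alpha_m},\qquad\text{for all }R\geq R_0 .
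\]
\end{itemize}
\end{theorem}

The single estimator $\bT_1$ thus has the optimal exponent for all $m\leq M$ at once.
This exponent is small.
For regression with $n=50$, $q=5$ and ten outliers, it equals $2/37$.
The lower bound does not assume any equivariance.
It uses outliers that are added independently of the data, so that it also holds under this weaker form of contamination.

\subsection{Known scale}
When $\sigma=1$ is known, the residuals can be judged by their absolute size.
Let $\bT_2$ be given by~\eqref{eq:T} with the least trimmed squares estimator, with $v=q-2$, and with
$A=\{\|\br\|^2>\tau(\|\hb\|)\}$, where
\[
\tau(w)=\min\Big\{t\geq0:\ 2w^2\kappa_M^2\,\nu\,P(\chi^2_{\nu+2}>t)\leq(q-2)^2\Big\}.
\]

\begin{theorem}
\label{th:known}
Let $q\geq3$ and suppose that (D) holds.
Then $\mathrm{Risk}(\bT_2;\bbeta,1)<q$ for all $\bbeta$.
For each $1\leq m\leq M$, as $R\to\infty$,
\[
\inf_{\bT}\sup_{\|\bbeta\|\leq R}B_m(\bT;\bbeta)
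\ \sim\
\sup_{\|\bbeta\|\leq R}B_m(\bT_2;\bbeta)
\ \sim\
2\kappa_m\sqrt{\log R},
\]
where the infimum runs over all estimators that are premium-free for known scale.
\end{theorem}

The constant can be understood as follows.
On average over a ball of radius $R$, no estimator saves more than $O(R^{-2})$ in risk.
A premium-free estimator must therefore stay close to $\hb$ for most residual vectors of length below $2\sqrt{\log R}$.
Within that limit, $m$ outliers can move $\hb$ over a distance of about $2\kappa_m\sqrt{\log R}$.

\section{Application to multivariate location}
\label{sec:application}
The results of Section~\ref{sec:error} are for a fixed design.
We now consider Example~\ref{ex:location} with $\sigma=1$, and obtain bounds that are uniform in $q$, $n$ and $m$.
The initial estimator is fitted to trimmed means of projections, an idea that goes back to Lugosi and Mendelson~\cite{lugosi2021}.

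Let $n\geq16$.
Fix a set $\mathcal N$ of at most $5^q$ unit vectors, such that $\|\bb\|\leq2\max_{\bw\in\mathcal N}|\bw^T\bb|$ for all $\bb\in\R^q$.
Any $1/2$-net of the sphere of that size will do.
Let $\mathcal H$ be the set of numbers $1,2,4,8,\ldots$ that do not exceed $n/4$, and let $h^*>n/8$ be its largest element.
For $\bm\xi\in\R^n$, let $\ell_h(\bm\xi)$ be the average of the coordinates that remain when the $h$ smallest and the $h$ largest are removed.
Define
\[
L_h(\by,\bw)=\sqrt n\,\ell_h(\bw^T\by_1,\ldots,\bw^T\by_n),
\qquad
W_h=\max_{\bw\in\mathcal N}|L_h(\by,\bw)-\bw^T\hb|,
\]
and
\[
D=\max_{h\in\mathcal H}\Big\{\frac{nW_h^2}{8h}-\log\frac nh\Big\}.
\]
Among the minimizers of the convex function $\bb\mapsto\max_{\bw\in\mathcal N}|L_{h^*}(\by,\bw)-\bw^T\bb|$, let $\tb$ be the one closest to $\hb$.
Then $\tb-\hb$ is an odd function of $\br$, and $D$ is an even one.
Let $\bT_3$ be given by~\eqref{eq:T} with this $\tb$, with $v=q-2$, and with
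\[
A=\big\{D>5q+3\log(1+\|\hb\|)\big\}.
\]
Finally, for $x\geq0$, put
\[
\Psi_m(x)=\sqrt q+\frac{m}{\sqrt n}\sqrt{\log\Big(e+\frac{nx}{m^2}\Big)}+\sqrt{\frac{mx}{n}} .
\]

\begin{theorem}
\label{th:location}
Consider the location model with $\sigma=1$ and $q\geq3$, and let $1\leq m\leq n/16$.
There exist absolute constants $c,C>0$, such that the following holds.
\begin{itemize}
\item[(i)]
For all $\bbeta$, we have $\mathrm{Risk}(\bT_3;\bbeta,1)<q$ and $B_m(\bT_3;\bbeta)\leq C\,\Psi_m(\log(1+\|\bbeta\|))$.
\item[(ii)]
If $\bT$ is premium-free for known scale and $R\geq2\sqrt q+m/\sqrt n$, then
\[
\sup_{\|\bbeta\|\leq R}B_m(\bT;\bbeta)\geq c\,\Psi_m(\log(1+R)).
\]
\end{itemize}
\end{theorem}

The estimator $\bT_3$ does not depend on $m$ or $R$.
To interpret the bound, note that the inequality $\log(e+s+s')\leq\log(e+s)+s'$, for $s,s'\geq0$, gives
\begin{equation}
\label{eq:Psi}
\Psi_m(x+x')\leq\Psi_m(x)+2\sqrt{x'} .
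\end{equation}
Write $\epsilon=m/n$.
It follows that the estimator $\bT_3/\sqrt n$ of $\btheta$ has a maximal error of order
\[
\sqrt{q/n}+\epsilon,
\qquad\text{whenever}\qquad
\sqrt n\,\|\btheta\|\leq\exp(q+n\epsilon^2).
\]
This is the minimax rate under contamination found by Chen \emph{et al}~\cite{chen2018}, where no condition is imposed on the risk at the normal model.
On this ball, domination of the sample mean therefore costs no more than a constant factor in protection.

\begin{thebibliography}{99}

\bibitem{anscombe1960}
F.~J. Anscombe. Rejection of outliers. \emph{Technometrics}, 2:123--147, 1960.

\bibitem{baranchik1964}
A.~J. Baranchik. Multiple regression and estimation of the mean of a multivariate normal distribution. Technical Report 51, Stanford University, 1964.

\bibitem{blyth1951}
C.~R. Blyth. On minimax statistical decision procedures and their admissibility. \emph{Ann. Math. Statist.}, 22:22--42, 1951.

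\bibitem{bondell2013}
H.~D. Bondell and L.~A. Stefanski. Efficient robust regression via two-stage generalized empirical likelihood. \emph{J. Amer. Statist. Assoc.}, 108:644--655, 2013.

\bibitem{boucheron2013}
S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{brown1996}
L.~D. Brown and M.~G. Low. A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.}, 24:2524--2535, 1996.

\bibitem{chen2018}
M.~Chen, C.~Gao, and Z.~Ren. Robust covariance and scatter matrix estimation under Huber's contamination model. \emph{Ann. Statist.}, 46:1932--1960, 2018.

\bibitem{dalalyan2022}
A.~S. Dalalyan and A.~Minasyan. All-in-one robust estimator of the Gaussian mean. \emph{Ann. Statist.}, 50:1193--1219, 2022.

\bibitem{davies1993}
P.~L. Davies. Aspects of robust linear regression. \emph{Ann. Statist.}, 21:1843--1899, 1993.

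\bibitem{donoho1983}
D.~L. Donoho and P.~J. Huber. The notion of breakdown point. In \emph{A Festschrift for Erich L. Lehmann}, pages 157--184. Wadsworth, 1983.

\bibitem{gervini2002}
D.~Gervini and V.~J. Yohai. A class of robust and fully efficient regression estimators. \emph{Ann. Statist.}, 30:583--616, 2002.

\bibitem{hoeffding1963}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{james1961}
W.~James and C.~Stein. Estimation with quadratic loss. In \emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.}, volume~1, pages 361--379, 1961.

\bibitem{lugosi2021}
G.~Lugosi and S.~Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.}, 49:393--410, 2021.

\bibitem{maronna2015}
R.~A. Maronna and V.~J. Yohai. High finite-sample efficiency and robustness based on distance-constrained maximum likelihood. \emph{Comput. Statist. Data Anal.}, 83:262--274, 2015. The simulation figures are quoted from arXiv:1311.5187.

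\bibitem{mizera1999}
I.~Mizera and C.~H. M\"uller. Breakdown points and variation exponents of robust M-estimators in linear models. \emph{Ann. Statist.}, 27:1164--1177, 1999.

\bibitem{rousseeuw1984}
P.~J. Rousseeuw. Least median of squares regression. \emph{J. Amer. Statist. Assoc.}, 79:871--880, 1984.

\bibitem{sen1987}
P.~K. Sen and A.~K. Md.~E. Saleh. On preliminary test and shrinkage M-estimation in linear models. \emph{Ann. Statist.}, 15:1580--1592, 1987.

\bibitem{stefanski1991}
L.~A. Stefanski. A note on high-breakdown estimators. \emph{Statist. Probab. Lett.}, 11:353--358, 1991.

\bibitem{stein1956}
C.~Stein. Inadmissibility of the usual estimator for the mean of a multivariate normal distribution. In \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, volume~1, pages 197--206, 1956.

\bibitem{yohai1987}
V.~J. Yohai. High breakdown-point and high efficiency robust estimates for regression. \emph{Ann. Statist.}, 15:642--656, 1987.

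\bibitem{zhou2005}
H.~H. Zhou and J.~T.~G. Hwang. Minimax estimation with thresholding and its application to wavelet analysis. \emph{Ann. Statist.}, 33:101--125, 2005.

\end{thebibliography}

\newpage

\section{Supplemental Material}
A prime indicates that a statistic is evaluated at the corrupted sample $\by'$.
Thus $\hb'=\bX^T\by'$ and $\br'=(\bI-\bH)\by'$.
The letters $c$ and $C$ denote positive constants that may change from line to line.
They may depend on $\bX$ and $M$, except in Section~\ref{sec:proof location}, where they are absolute.

\subsection{Proofs for Section~\ref{sec:def}}

\paragraph*{Proof of Proposition~\ref{prop:risk}}
\begin{proof}
We have $\bT=(\hb-\bg)+\bDelta\mathbf 1_A$.
The distribution of $(\hb,\br)$ is invariant under $\br\mapsto-\br$.
This map leaves $\hb-\bg$ and $\mathbf 1_A$ unchanged and reverses the sign of $\bDelta$.
The cross term therefore has mean zero, and
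\begin{equation}
\label{eq:split}
\E\|\bT-\bbeta\|^2=\E\|\hb-\bg-\bbeta\|^2+\E\big[\|\bDelta\|^2\mathbf 1_A\big].
\end{equation}
Condition on $\br$, so that $v$ is a constant, and put $\phi=1-v/\|\hb\|^2$.
The identity of James and Stein~\cite{james1961} states that
\[
\E\big[\|\phi\hb-\bbeta\|^2\mid\br\big]=q-\big(2(q-2)v-v^2\big)\,\E\|\hb\|^{-2},
\]
where $\E\|\hb\|^{-2}<\infty$ because $q\geq3$.
Now $\hb-\bg=\max(\phi,0)\hb$.
Replacing a negative $\phi$ by zero changes the loss by $-\phi^2\|\hb\|^2+2\phi\,\hb^T\bbeta$.
As observed by Baranchik~\cite{baranchik1964}, this does not increase the risk, since $\E[\hb^T\bbeta\mid\|\hb\|]\geq0$.
Hence, the first term on the right of~\eqref{eq:split} is at most $q-\gamma\,\E\|\hb\|^{-2}$.
By independence and~\eqref{eq:budget}, the second term is at most $(\gamma/2)\,\E\|\hb\|^{-2}$.
Jensen's inequality gives $\E\|\hb\|^{-2}\geq1/(q+\|\bbeta\|^2)$, and the proposition follows.
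\end{proof}

For $S\subset\{1,\ldots,n\}$, let $\cZ_S\subset\R^{nk}$ be the space of vectors whose observations outside $S$ are zero.
Let $\cR_S=\cR\cap\cZ_S^\perp$, and let $\bP_S$ be the orthogonal projection on $\cR_S$.

\begin{lemma}
\label{lem:lts}
Suppose that (D) holds, let $1\leq m\leq M$, and let $\tb$ be the least trimmed squares estimator.
\begin{itemize}
\item[(i)]
If $|S|=m$ and $\bz\in\cZ_S$, then $\|\bX^T\bz\|\leq\kappa_m\|(\bI-\bH)\bz\|$.
Equality holds for some such $S$ and some $\bz\neq\mathbf 0$.
\item[(ii)]
If $|S|=m$, then $\cR$ is the orthogonal sum of $\cR_S$ and $(\bI-\bH)\cZ_S$, which have dimensions $d_m$ and $km$.
Furthermore, $s_m=\min_{|S|=m}\|\bP_S\br\|$.
\item[(iii)]
$\bDelta=\tb-\hb$ is an odd function of $\br$, and $\|\bDelta\|\leq\kappa_M\|\br\|$.
\item[(iv)]
Let $\bbeta$ and $\bu$ be arbitrary vectors and let $\by'\in\cU_m(\bX\bbeta+\bu)$.
Then $s_M'\leq s_m'\leq\|\bu\|$, and
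\[
\|\tb'-\bbeta\|\leq\frac{2\|\bu\|}{\sqrt{1-\lambda_{2M}}},
\qquad
\|\hb'-\bbeta\|\leq\kappa_m\|\br'\|+(1+\kappa_m)\|\bu\| .
\]
\end{itemize}
\end{lemma}
\begin{proof}
For $\bz\in\cZ_S$ we have $\|\bX^T\bz\|^2\leq\lambda_m\|\bz\|^2$ and $\|(\bI-\bH)\bz\|^2=\|\bz\|^2-\|\bX^T\bz\|^2$.
This gives the inequality in~(i).
Equality holds when $S$ attains $\lambda_m$ and $\bz$ is a leading left singular vector of $\bX_S$.

The same relations show that $\bI-\bH$ is injective on $\cZ_S$.
A vector in $\cR$ is orthogonal to $(\bI-\bH)\cZ_S$ if and only if it is orthogonal to $\cZ_S$, which gives the decomposition in~(ii).
The inner minimum in the definition of $s_m^2$ is the squared distance from $\by$ to $\bX\R^q+\cZ_S$.
The orthogonal complement of this space is $\cR_S$, which completes the proof of~(ii).

The set $S$ that attains $s_M$ depends on $\br$ only, and is the same for $\br$ and $-\br$.
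Given $S$, the difference $\tb-\hb$ is linear in $\br$, so $\bDelta$ is odd.
Write $\by=\bX\tb+\bz+\be$, with $\bz\in\cZ_S$ and $\be\in\cR_S$.
Then $\bDelta=-\bX^T\bz$, and $\br=(\bI-\bH)\bz+\be$ is an orthogonal sum.
Part~(iii) now follows from~(i).

For~(iv), write $\by'=\bX\bbeta+\bu+\bz$, with $\bz\in\cZ_S$ and $|S|=m$.
Taking this $S$ and $\bb=\bbeta$ in the definition of $s_m$ gives $s_m'\leq\|\bu\|$.
Let $S'$ attain $s_M'$.
On the observations outside $S\cup S'$, the vector $\bX(\tb'-\bbeta)$ is the difference of $\bu$ and $\by'-\bX\tb'$.
Its length there is at most $2\|\bu\|$, and at least $\sqrt{1-\lambda_{2M}}\,\|\tb'-\bbeta\|$, because $|S\cup S'|\leq2M$.
Finally, $\hb'-\bbeta=\bX^T\bu+\bX^T\bz$ and $(\bI-\bH)\bz=\br'-(\bI-\bH)\bu$.
The last inequality thus follows from~(i).
\end{proof}

\subsection{Proofs for Section~\ref{sec:existence}}
The robustness of $\bT_1$ rests on a deterministic bound.

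\begin{lemma}
\label{lem:T1}
Let $q\geq3$, suppose that (D) holds, and let $1\leq m\leq M$ and $\alpha=2/(d_m+2)$.
For all vectors $\bbeta$ and $\bu$, and all $\by'\in\cU_m(\bX\bbeta+\bu)$,
\[
\|\bT_1(\by')-\bbeta\|\leq C\big(\|\bu\|+\|\bu\|^{1-\alpha}\|\bbeta\|^{\alpha}\big).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lts}(iv), we have $\|\bg'\|\leq\sqrt{c_1}\,\|\bu\|$ and $\|\tb'-\bbeta\|\leq C\|\bu\|$.
This proves the bound when there is an alarm at $\by'$.
Suppose that there is none, and put $\delta=\|\hb'-\bbeta\|$.
Then~\eqref{eq:A1} and $s_m'\leq\|\bu\|$ give
\[
a\|\br'\|^{d_m+2}\leq\|\bu\|^{d_m}(\|\bbeta\|+\delta)^2 .
\]
Since $0<\alpha<1$, it follows from Lemma~\ref{lem:lts}(iv) that
\[
\delta\leq C\|\bu\|+C\|\bu\|^{1-\alpha}\|\bbeta\|^\alpha+C\|\bu\|^{1-\alpha}\delta^\alpha .
\]
By Young's inequality, the last term is at most $\delta/2+C\|\bu\|$.
Moving $\delta/2$ to the left and adding the bound on $\|\bg'\|$ proves the lemma.
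\end{proof}

\paragraph*{Proof of Theorem~\ref{th:existence}}
\begin{proof}
For the risk of $\bT_1$, it suffices by scale equivariance to consider $\sigma=1$.
The direction $\br/\|\br\|$ is independent of $\|\br\|$.
By Lemma~\ref{lem:lts}(ii), the ratio $\|\bP_S\br\|^2/\|\br\|^2$ has distribution function $F_m$ when $|S|=m$.
A union bound over $m$ and $S$ shows that, for every $t>0$,
\[
P\big((s_m/\|\br\|)^{d_m}<t\ \text{ for some }m\leq M\big)\leq C_0t .
\]
We apply this conditionally on $\|\br\|$, with $t=a\|\br\|^2/\|\bb\|^2$.
Together with Lemma~\ref{lem:lts}(iii), this yields
\[
\E\big[\|\bDelta\|^2\mathbf 1_A(\bb,\br)\big]
\leq\frac{\kappa_M^2C_0a\,\E\|\br\|^4}{\|\bb\|^2}
=\frac{\kappa_M^2C_0a\,\nu(\nu+2)}{\|\bb\|^2}
=\frac{\gamma}{2\|\bb\|^2}.
\]
By Proposition~\ref{prop:risk}, the risk is strictly smaller than $q$.
Lemma~\ref{lem:T1} with $m=M$, $\bbeta=\mathbf 0$ and $\bu=\by$ shows that $\bT_1$ is bounded on $\cU_M(\by)$.
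The same lemma with $\bu=\mathbf 0$ gives the exact fit property.
This proves~(i).

For~(ii), let $\sigma=1$ and suppose first that $q\leq2$.
Put $\bT_0=\E[\bT\mid\hb]$, which does not depend on $\bbeta$, by sufficiency.
The risk of $\bT$ is that of $\bT_0$ plus $\E\|\bT-\bT_0\|^2$.
For $q\leq2$, the estimator $\hb$ is admissible, see Blyth~\cite{blyth1951} and Stein~\cite{stein1956}.
Hence, $\bT_0$ has risk $q$ everywhere, and $\bT=\bT_0$ almost everywhere.
By strict convexity of the loss, $(\bT_0+\hb)/2$ would dominate $\hb$, unless $\bT_0=\hb$ almost everywhere.

If instead $\bT$ is regression equivariant, then $\bT(\by)=\hb+\bT(\br)$.
Its risk is $q+\E\|\bT(\br)\|^2$, so that again $\bT=\hb$ almost everywhere.

In both cases, choose $i$ with $\bX_i\neq\mathbf 0$.
By Fubini's theorem, for almost all $\by$ we have $\bT(\by')=\hb'$ for almost every replacement of $\by_i$.
The values $\hb'$ for these replacements are unbounded, so $\epsilon_n^*(\bT,\by)=1/n$.
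\end{proof}

\subsection{Proofs for Section~\ref{sec:error}}
All lower bounds start from the fact that a premium-free estimator is close to least squares on average.
The first part of the next lemma is the classical comparison with a normal prior, as in Blyth~\cite{blyth1951}.
The second part transfers it to corrupted data by a change of measure, in the spirit of Brown and Low~\cite{brown1996}.

\begin{lemma}
\label{lem:close}
Fix $\sigma>0$ and suppose that $\mathrm{Risk}(\bT;\bbeta,\sigma)\leq q$ for all $\bbeta$.
\begin{itemize}
\item[(i)]
If $\bbeta\sim N(\mathbf 0,\rho^2\bI_q)$ and $\by=\bX\bbeta+\sigma\bu$, then $\E\|\bT(\by)-\hb\|^2\leq4q\sigma^4/\rho^2$.
\item[(ii)]
Let $\bbeta$ be uniform on the ball of radius $R\geq\sigma$ around the origin, and let $\by'=\bX\bbeta+\bu+\bz$,
where $\bbeta$, $\bu$ and $\bz$ are independent.
Suppose that $\br'$ has density $f$ with respect to the $N(\mathbf 0,\sigma^2(\bI-\bH))$ distribution.
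Then, for all $t,K>0$,
\[
P\big(\|\bT(\by')-\hb'\|>t\big)
\leq
P\big(\|\bX^T(\bu+\bz)\|>R\big)+P\big(f(\br')>K\big)+\frac{C_qK\sigma^4}{t^2R^2},
\]
where $C_q$ depends only on $q$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\omega=\sigma^2/(\rho^2+\sigma^2)$.
The posterior mean is $\bbeta^*=(1-\omega)\hb$, and $\E\|\bbeta^*-\bbeta\|^2=q\sigma^2(1-\omega)$.
Therefore
\[
\E\|\bT-\bbeta^*\|^2=\E\|\bT-\bbeta\|^2-q\sigma^2(1-\omega)\leq q\sigma^2\omega .
\]
Also $\E\|\bbeta^*-\hb\|^2=\omega^2q(\rho^2+\sigma^2)=q\sigma^2\omega$.
Part~(i) follows from the triangle inequality.

Let $\mathcal B$ be the ball of radius $2R$ around the origin.
Let $\mu$ be the product of the uniform distribution on $\mathcal B$ and $N(\mathbf 0,\sigma^2(\bI-\bH))$.
Take $\rho=2R$ in~(i).
Then $\hb$ is independent of $\br$, and its density on $\mathcal B$ is at least $(4\pi\rho^2)^{-q/2}e^{-1/2}$.
By Markov's inequality, the set
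\[
G=\big\{(\bb,\br)\in\mathcal B\times\cR:\ \|\bT(\bX\bb+\br)-\bb\|>t\big\}
\]
has $\mu(G)\leq C_q\sigma^4/(t^2R^2)$.

Now consider $\by'$.
Given $(\bu,\bz)$, the residual $\br'$ is fixed, and $\hb'=\bbeta+\bX^T(\bu+\bz)$ has a density bounded by $2^q/\mathrm{vol}(\mathcal B)$.
On $\mathcal B\times\cR$, the distribution of $(\hb',\br')$ thus has density at most $2^qf(\br)$ with respect to $\mu$.
It follows that
\[
P\big((\hb',\br')\in G,\ f(\br')\leq K\big)\leq2^qK\mu(G).
\]
Since $\hb'\in\mathcal B$ whenever $\|\bX^T(\bu+\bz)\|\leq R$, this proves~(ii), after enlarging $C_q$.
\end{proof}

In the two proofs below, $\bz$ takes values in some $\cZ_S$ with $|S|=m$.
With $\by'$ as in Lemma~\ref{lem:close}(ii), we then have
\begin{equation}
\label{eq:lower}
\sup_{\|\bbeta\|\leq R}B_m(\bT;\bbeta)^2\geq\E\|\bT(\by')-\bbeta\|^2,
\qquad
\|\bT(\by')-\bbeta\|\geq\|\bX^T\bz\|-\|\bX^T\bu\|-\|\bT(\by')-\hb'\| .
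\end{equation}

\paragraph*{Proof of Theorem~\ref{th:unknown}}
\begin{proof}
Part~(i) follows from Lemma~\ref{lem:T1}, by taking second moments.

For~(ii), we choose the outliers so that the sample resembles a clean sample with a larger scale $\sigma\geq2$.
Fix $S$ with $|S|=m$ and $\bX_S\neq\mathbf 0$.
By Lemma~\ref{lem:lts}(ii), there is a centered normal vector $\bz_0$ in $\cZ_S$, such that $(\bI-\bH)\bz_0$ is standard normal in $(\bI-\bH)\cZ_S$.
It is non-degenerate in $\cZ_S$, so that $\bX^T\bz_0\neq\mathbf 0$ with probability one.
Choose $t_0>0$ with $P(\|\bX^T\bz_0\|\geq4t_0)\geq0.9$, and put $\bz=\sqrt{\sigma^2-1}\,\bz_0$.
As $\sqrt{\sigma^2-1}\geq3\sigma/4$, we have $P(\|\bX^T\bz\|\geq3t_0\sigma)\geq0.9$.

The residual $\br'$ is centered normal, with variance one in the directions of $\cR_S$, and variance $\sigma^2$ in the remaining directions of $\cR$.
Hence,
\[
f(\br)=\sigma^{d_m}\exp\big\{-\tfrac12(1-\sigma^{-2})\|\bP_S\br\|^2\big\}\leq\sigma^{d_m}.
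\]
We apply Lemma~\ref{lem:close}(ii) with $K=\sigma^{d_m}$, $t=t_0\sigma$, and
\[
\sigma=\Big(\frac{t_0^2R^2}{10\,C_q}\Big)^{1/(d_m+2)} .
\]
This is allowed for large $R$, because $\bT$ is premium-free at every scale, and because $\sigma\to\infty$ and $\sigma/R\to0$.
The first term in the bound of the lemma tends to zero, the second is zero, and the third equals $0.1$.
Moreover, $P(\|\bX^T\bu\|>t_0\sigma)\to0$.
By~\eqref{eq:lower}, we have $\|\bT(\by')-\bbeta\|\geq t_0\sigma$ with probability at least $1/2$, for all $R$ beyond a value that does not depend on $\bT$.
Since $\sigma$ is a constant multiple of $R^{\alpha_m}$, this proves~(ii).
\end{proof}

\paragraph*{Proof of Theorem~\ref{th:known}}
\begin{proof}
For $v=q-2$ we have $\gamma=(q-2)^2$.
Lemma~\ref{lem:lts}(iii) gives
\[
\E\big[\|\bDelta\|^2\mathbf 1\{\|\br\|^2>t\}\big]
\leq\kappa_M^2\,\E\big[\chi_\nu^2\mathbf 1\{\chi_\nu^2>t\}\big]
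=\kappa_M^2\,\nu\,P(\chi^2_{\nu+2}>t).
\]
By the definition of $\tau$, condition~\eqref{eq:budget} holds, and Proposition~\ref{prop:risk} gives the statement about the risk.

Fix $0<\eta<1$.
Constants may now also depend on $\eta$.
Since $P(\chi^2_{\nu+2}>t)\leq C\exp\{-t/(2+\eta/2)\}$, we have $\tau(w)\leq(4+\eta)\log(1+w)+C$.
Let $\by'\in\cU_m(\bX\bbeta+\bu)$.
If there is an alarm at $\by'$, then $\|\bT_2(\by')-\bbeta\|\leq C(1+\|\bu\|)$, by Lemma~\ref{lem:lts}(iv).
Otherwise, put $\delta=\|\hb'-\bbeta\|$.
The same lemma, together with
\begin{equation}
\label{eq:log}
\log(1+\|\hb'\|)\leq\log(1+\|\bbeta\|)+\log(1+\delta),
\end{equation}
shows that
\[
\delta\leq\kappa_m\sqrt{(4+\eta)\log(1+\|\bbeta\|)}+C\sqrt{\log(1+\delta)}+C(1+\|\bu\|).
\]
The middle term is at most $\eta\delta+C$.
As $\|\bg'\|\leq\sqrt{q-2}$, we conclude that
\[
B_m(\bT_2;\bbeta)\leq\frac{\kappa_m}{1-\eta}\sqrt{(4+\eta)\log(1+\|\bbeta\|)}+C .
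\]

For the lower bound, let $\bT$ be premium-free for known scale.
By Lemma~\ref{lem:lts}(i), there is a non-random $\bz\in\cZ_S$, with $|S|=m$, such that $\bm\zeta=(\bI-\bH)\bz$ satisfies
\[
\|\bm\zeta\|^2=4(1-\eta)\log R
\qquad\text{and}\qquad
\|\bX^T\bz\|=\kappa_m\|\bm\zeta\| .
\]
We apply Lemma~\ref{lem:close}(ii) with $\sigma=t=1$ and $K=R^{2-\eta}$.
Here $\log f(\br')=\|\bm\zeta\|^2/2+\bm\zeta^T\bu$, so that
\[
P(f(\br')>K)=P(\bm\zeta^T\bu>\eta\log R)\to0 .
\]
The first term in the bound also tends to zero, and the third equals $C_qR^{-\eta}$.
By~\eqref{eq:lower}, with probability tending to one, $\|\bT(\by')-\bbeta\|\geq(1-\eta)\kappa_m\|\bm\zeta\|$.
This convergence is uniform in $\bT$.
Hence,
\[
\liminf_{R\to\infty}\ \frac{1}{\sqrt{\log R}}\,\inf_{\bT}\sup_{\|\bbeta\|\leq R}B_m(\bT;\bbeta)\geq2\kappa_m(1-\eta)^{3/2}.
\]
Letting $\eta\downarrow0$ in both bounds completes the proof.
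\end{proof}

\subsection{Proofs for Section~\ref{sec:application}}
\label{sec:proof location}
We use Gaussian concentration, see~\cite[Theorem 5.6]{boucheron2013}.
If $\varphi$ is an odd function on $\R^n$ with Lipschitz constant $L$, and $\bm\xi$ is standard normal, then
\begin{equation}
\label{eq:conc}
P(|\varphi(\bm\xi)|>t)\leq2\exp\{-t^2/(2L^2)\}.
\end{equation}
The maximum of $N$ such variables $\varphi(\bm\xi)^2$ then has expectation at most $CL^2\log(2N)$.

Sorting the coordinates does not increase Euclidean distances.
Hence, a linear combination of order statistics has a Lipschitz constant that is bounded by the length of its coefficient vector.
For $h\leq n/4$, the odd functions $\sqrt n\,\ell_h$ and $\sqrt n(\ell_h-\ell_0)$ therefore have squared Lipschitz constants at most
\begin{equation}
\label{eq:lip}
\frac{n}{n-2h}\leq2
\qquad\text{and}\qquad
\frac{2h}{n-2h}\leq\frac{4h}{n},
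\end{equation}
respectively.
Note also that $L_0(\by,\bw)=\bw^T\hb$ and $L_h(\by+\bX\bb,\bw)=L_h(\by,\bw)+\bw^T\bb$.

\begin{lemma}
\label{lem:trim}
Let $\by=\bX\bbeta+\bu$, and let $h\in\mathcal H$ with $h\geq2m$.
Then
\[
E_h=\sup_{\by'\in\cU_m(\by)}\ \max_{\bw\in\mathcal N}|L_h(\by',\bw)-\bw^T\bbeta|
\]
satisfies $\E E_h^2\leq C\{q+(m^2/n)\log(n/h)\}$.
\end{lemma}
\begin{proof}
We may take $\bbeta=\mathbf 0$.
By~\eqref{eq:conc} and~\eqref{eq:lip}, the maximum of $L_h(\bu,\bw)^2$ over $\mathcal N$ has expectation at most $Cq$.
If $\bm\xi'$ differs from $\bm\xi$ in at most $m$ coordinates, then $\xi_{(i-m)}\leq\xi'_{(i)}\leq\xi_{(i+m)}$, for $h<i\leq n-h$.
Summing over these $i$ gives
\[
|\ell_h(\bm\xi')-\ell_h(\bm\xi)|\leq\frac{m}{n-2h}\big(\xi_{(n-h+m)}-\xi_{(h+1-m)}\big).
\]
Put $j=h/2\geq m$.
The first order statistic on the right is at most the average of the $j$ largest coordinates, and the second is at least the average of the $j$ smallest.
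Hence,
\[
E_h\leq\max_{\bw\in\mathcal N}|L_h(\bu,\bw)|+\frac{4m}{\sqrt n}Z,
\qquad
Z=\max_{\bw\in\mathcal N}\ \max_{|I|=j}\ \Big|\frac1j\sum_{i\in I}\bw^T\bu_i\Big| .
\]
The variable $Z$ is the largest absolute value of at most $5^q(en/j)^j$ centered normal variables with variance $1/j$.
Thus $\E Z^2\leq C\{q/j+\log(n/h)\}$.
The lemma follows, because $m^2\leq nj$.
\end{proof}

\paragraph*{Proof of Theorem~\ref{th:location}(i)}
\begin{proof}
The definitions of $\mathcal N$ and $\tb$ imply that, at every sample and for every $\bb\in\R^q$,
\begin{equation}
\label{eq:fit}
\|\tb-\bb\|\leq4\max_{\bw\in\mathcal N}|L_{h^*}(\by,\bw)-\bw^T\bb| .
\end{equation}
With $\bb=\hb$, and using $n/8<h^*\leq n/4$, we find $\|\bDelta\|^2\leq16W_{h^*}^2\leq32(D+\log8)$.
By~\eqref{eq:conc} and~\eqref{eq:lip}, for $t\geq0$,
\[
P(D>t)\leq\sum_{h\in\mathcal H}2\cdot5^q\,\frac hn\,e^{-t}\leq5^qe^{-t}.
\]
Since $1+\log8\leq4$ and $t+4\leq4e^{t/4}$, it follows that
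\[
\E\big[\|\bDelta\|^2\mathbf 1\{D>t\}\big]\leq32(t+4)5^qe^{-t}\leq128\cdot5^qe^{-3t/4}.
\]
Take $t=5q+3\log(1+\|\bb\|)$.
As $5e^{-15/4}<1/8$ and $q\geq3$, the right hand side is at most $(1+\|\bb\|)^{-2}/4$.
Because $\gamma=(q-2)^2\geq1$, condition~\eqref{eq:budget} holds, and the risk of $\bT_3$ is smaller than $q$.

Next, put $x=\log(1+\|\bbeta\|)$ and $h_0=\max(2m,m^2/x)$, with $h_0=\infty$ if $x=0$.
Let $h$ be the smallest element of $\mathcal H$ with $h\geq h_0$, and let $h=h^*$ if there is none.
Since $h^*>n/8\geq2m$, in both cases
\begin{equation}
\label{eq:h}
2m\leq h\leq h^*,\qquad hx\leq4mx+2m^2,\qquad n/h\leq8+nx/m^2 .
\end{equation}
Let $\by'\in\cU_m(\by)$, and recall that $\|\bg'\|\leq\sqrt q$.
If there is an alarm at $\by'$, then~\eqref{eq:fit} gives $\|\bT_3(\by')-\bbeta\|\leq4E_{h^*}+\sqrt q$.
Otherwise, put $\delta=\|\hb'-\bbeta\|$.
From the definition of $A$ and~\eqref{eq:log},
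\[
(W_h')^2\leq\frac{8h}{n}\Big\{5q+3x+3\log(1+\delta)+\log\frac nh\Big\}
\leq C\Big\{q+\frac{hx}{n}+\log(1+\delta)\Big\}.
\]
We have $\delta\leq2(E_h+W_h')$, and $C\sqrt{\log(1+\delta)}\leq\delta/2+C'$ for an absolute constant $C'$.
Therefore $\delta\leq C(E_h+\sqrt q+\sqrt{hx/n})$.
In both cases,
\[
\|\bT_3(\by')-\bbeta\|\leq C\big(E_{h^*}+E_h+\sqrt q+\sqrt{hx/n}\big).
\]
Lemma~\ref{lem:trim} and~\eqref{eq:h} now give $B_m(\bT_3;\bbeta)\leq C\Psi_m(x)$.
\end{proof}

\paragraph*{Proof of Theorem~\ref{th:location}(ii)}
\begin{proof}
Write $B=\sup_{\|\bbeta\|\leq R}B_m(\bT;\bbeta)$, and let $\be_1$ be the first unit vector in $\R^q$.
We begin with two standard bounds that hold for every estimator.

First, consider the parameters $\mathbf 0$ and $(m/\sqrt n)\be_1$, which both lie in the ball of radius $R$.
The corresponding distributions of a single observation are at total variation distance at most $m/(2n)$.
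The two samples can thus be coupled so that, with probability at least $1/2$, they differ in at most $m$ observations.
On this event, the two suprema in~\eqref{eq:Bm} add up to at least $m/\sqrt n$.
Hence, $B\geq m/(4\sqrt n)$.

Second, let $\bbeta\sim N(\mathbf 0,\rho^2\bI_q)$, with $\rho^2=R^2/(4q)\geq1$.
Then $P(\|\bbeta\|>R)\leq1/4$.
The posterior distribution is spherical normal, with variance at least $1/2$ in each coordinate.
Among all balls of a given radius, the one centered at the posterior mean has the largest posterior probability.
Therefore,
\[
P\big(\|\bT-\bbeta\|^2\leq q/32\big)\leq P(\chi_q^2\leq q/16)\leq(e/16)^{q/2}\leq1/4,
\]
which gives $B^2\geq q/64$.

Now put $x=2\max\{\log(R/q),0\}$.
We claim that $B\geq c\Psi_m(x)$.
For $x=0$ this has just been shown, so let $x>0$.
Under the same prior, Lemma~\ref{lem:close}(i) gives
\[
\E\|\bT(\by)-\hb\|^2\leq16q^2/R^2=16e^{-x}.
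\]
Let $S$ be a uniformly distributed set of $m$ indices, independent of $(\bbeta,\bu)$.
Obtain $\by'$ by adding $t\be_1$ to the observations in $S$, where
\[
t^2=\max\big\{x/m,\ \log(1+nx/m^2)\big\}.
\]
Given $\bbeta$, the likelihood ratio of the distribution of $\by'$ with respect to that of $\by$ has second moment $\E\exp(t^2|S\cap S'|)$,
where $S'$ is an independent copy of $S$.
This is at most $e^{mt^2}$.
By Theorem~4 in Hoeffding~\cite{hoeffding1963}, the moment generating function of the hypergeometric variable $|S\cap S'|$
is bounded by that of the binomial$(m,m/n)$ distribution.
The second moment is thus also at most $\exp\{(m^2/n)(e^{t^2}-1)\}$.
One of these two bounds equals $e^x$, so the Cauchy--Schwarz inequality yields
\[
\E\|\bT(\by')-\hb'\|\leq\big(e^x\cdot16e^{-x}\big)^{1/2}=4 .
\]
By Markov's inequality, the three inequalities
\[
\|\bbeta\|\leq R,\qquad\|\bT(\by')-\hb'\|\leq32,\qquad\|\bX^T\bu\|\leq\sqrt{8q}
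\]
hold simultaneously with probability at least $1/2$.
Since $\hb'-\bbeta=\bX^T\bu+(mt/\sqrt n)\be_1$ and $32+\sqrt{8q}\leq22\sqrt q$, we obtain
\[
\sqrt2\,B\geq mt/\sqrt n-22\sqrt q .
\]
Together with the first two bounds, this shows that $B\geq c\{\sqrt q+m(1+t)/\sqrt n\}$.
By the choice of $t$, the expression in braces is at least $\Psi_m(x)/2$, which proves the claim.

Finally, $\log(1+R)\leq x+\log(1+q)\leq x+q$.
By~\eqref{eq:Psi}, we have $\Psi_m(\log(1+R))\leq3\Psi_m(x)$, and the theorem follows.
\end{proof}

\end{document}
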